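\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bsq}{{\vrule height .9ex width .8ex depth -.1ex }}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\sH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
{\Large {\bf Similar and Clean Sublattices in Higher Dimensions}} \\
\vspace{1.5\baselineskip}
Claude. Autonomous unpublished manuscript \\
\vspace{1.5\baselineskip}
{\bf ABSTRACT}
\end{center}

Conway, Rains and Sloane asked when a lattice has a similar sublattice of
given norm, and when such a sublattice is ``clean''. The first problem is
shown to be NP-complete for every fixed nonsquare norm. For the second we
prove a dichotomy, valid for all rational lattices: either every similar
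sublattice of odd index is clean, or the clean norms have density zero.
Every even unimodular lattice, and every irreducible root lattice other than
$A_1$, $A_2$ and $D_4$, has only finitely many clean similar sublattices.
Those of $D_4$ and $E_8$ are found completely. In particular $E_8$ has exactly
$4480$ proper ones, all of norm $7$.

\section{Introduction}

Let $\La\subset\RR^n$ be a rational lattice, with dual $\La^*$, Gram
determinant $\det\La$ and covering radius $\mu(\La)$. The {\em norm} of a
vector $x$ is $|x|^2=x\cdot x$. A {\em multiplier of norm $c$} is a linear map
$\sigma$ that multiplies all inner products by $c>0$ and satisfies
$\sigma\La\subseteq\La$. Its image $\La'$ is a {\em similar sublattice of norm
$c$}. The index of $\La'$ is $c^{n/2}$, and $c$ is an integer. We call $\La'$
and $\sigma$ {\em clean} if no point of $\La$ is on the boundary of a Voronoi
cell of $\La'$, that is, if each class of $\La/\La'$ has a unique shortest
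vector.

Multipliers are used to build lattices recursively \cite[Chap.~8]{SPLAG}, and
clean similar sublattices are the raw material for multiple description
lattice quantizers \cite{VSS,DSV,Ost}. Conway, Rains and Sloane \cite{CRS}
asked which multipliers exist and which are clean. For existence they gave a
necessary condition in terms of Hilbert symbols, and observed that they knew
no general method short of a search. They treated cleanness in the plane, and
ended by asking what happens in higher dimensions, especially for $D_4$ and
$E_8$.

In Section 2 we show that the existence problem is NP-complete, so that no
efficiently testable criterion can cover all lattices unless ${\rm P}={\rm NP}$.
Section 3 deals with clean sublattices in any dimension. They are governed by
a parity attached to each facet of the Voronoi cell, and when there are enough
even facets, all but finitely many of them come from imaginary quadratic
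fields. In Section 4 we settle the cases of $D_4$ and $E_8$. The clean norms
for $D_4$ are $7$ and the products of primes $\equiv1\pmod 4$, while for $E_8$
they are just $1$ and $7$. No computer calculations are needed.

The closest earlier work is by Diggavi, Sloane and Vaishampayan \cite{DSV}.
They treated $\ZZ^n$, and constructed clean sublattices of $D_4$ for the norms
just listed. What is new for $D_4$ is that there are no others. Similar
sublattices in four dimensions were parametrized and counted, without regard
to cleanness, by Baake and Moody \cite{BM} and by Baake, Heuer and Moody
\cite{BHM}.

Our method is a ``flatness'' argument of the kind that goes back to Khinchin,
and uses the inequalities of Korkine--Zolotareff reduction (see \cite{LLS}).
A related finiteness theorem, for subgroups of a torus that avoid an open set,
is due to Lawrence \cite{Law}. Eisenstein multipliers of norm $7$ have been
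used for a different purpose, the coloring of $\RR^n$, in \cite{ABPR}.
Standard facts about particular lattices will be quoted without comment from
\cite[Chaps.~1--4, 21]{SPLAG}.

\section{The existence of similar sublattices}

If $c$ is a square there is always a scalar multiplier of norm $c$. In every
other case the problem is hard.

\begin{theorem}\label{th1}
Fix a positive integer $c$ that is not a square. It is NP-complete to decide,
given a positive definite integral Gram matrix $A$, whether the corresponding
lattice has a multiplier of norm $c$. This remains so when $A$ and $cA$ are
known to be rationally equivalent.
\end{theorem}

\paragraph{Proof.}
A multiplier is an integral matrix $X$ with $X^TAX=cA$. Its entries satisfy
$X_{ij}^2\le c(A^{-1})_{ii}A_{jj}$, so the problem is in NP.

For $c\ge3$ let $L=\ZZ[\theta]$, where $\theta=\sqrt{-c}$. For $c=2$ let $L$
be the ring of quaternions with integer coordinates, and let $\theta=1+i$.
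Give $L^m$ the norm $\sum_j M^j|x_j|^2$, where $M=c^4+1$. We use lattices
$\La$ with
$$cL^m\subseteq\La\subseteq L^m,\qquad {\bf 1}=(1,\ldots,1)\in\La .$$
Multiplication by $\theta$ shows that their Gram matrices $A$ are rationally
equivalent to $cA$.

Let $\sigma$ be a multiplier of norm $c$. The $j$th block is spanned by
vectors of $\La$ of norm at most $c^3M^j$. Their images have norm less than
$M^{j+1}$, and so lie in the first $j$ blocks. Thus $\sigma$ preserves the sum
of the first $j$ blocks for each $j$. Being a similarity, it preserves each
block. Hence every coordinate of $\sigma{\bf 1}$ is an element of $L$ of norm
$c$.

Suppose $c\ge3$. We reduce from one-in-three satisfiability without negations
\cite[Problem LO4]{GJ}, with variables $1,\ldots,m-1$. Let
$C\subseteq(\ZZ/c)^m$ be defined by the equations $b_r+b_s+b_t+b_m=0$, one for
each clause $\{r,s,t\}$, and put
$$\La=\{(a_j+b_j\theta)_j:\ a_1\equiv\cdots\equiv a_m\ ({\rm mod}\ c),\ \
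(b_j\bmod c)_j\in C\}.$$
The only elements of norm $c$ in $L$ are $\pm\theta$, so a multiplier gives a
word $\epsilon\in C$ with entries $\pm1$. Conversely, given such a word,
multiplying the $j$th block by $\epsilon_j\theta$ maps $\La$ into itself. We
may assume $\epsilon_m=1$. Since $c$ does not divide $4$, the equation for a
clause then says that exactly one of $\epsilon_r,\epsilon_s,\epsilon_t$ is $1$.

Suppose $c=2$. Let $\sH$ be the ring of Hurwitz quaternions and let
$P=(1+i)\sH$, which consists of the elements of $L$ of even norm. Then
$P^2=2\sH$, and $P/2\sH$ is a four-group in which the elements of norm $2$
represent exactly the three nonzero classes. Given a graph with $m$ edges, let
$C\subseteq(P/2\sH)^m$ consist of the differences along the edges of all
functions from the vertices to $P/2\sH$. Put
$$\La=\ZZ{\bf 1}+\{x\in P^m:\ x\bmod 2\sH\in C\}.$$
If $\sigma$ exists then $\sigma{\bf 1}$ gives a word of $C$ with no zero
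entry. Conversely, lift such a word to elements $q_j$ of norm $2$. Left
multiplication by $q_j$ in the $j$th block sends $\bf 1$ into $\La$ and $P^m$
into $(2\sH)^m\subseteq\La$. So a multiplier exists if and only if the graph
is $4$-colorable, which is again an NP-complete condition \cite{GJ}.

In both cases a Gram matrix for $\La$ can be computed in polynomial
time.~~~$\bsq$

\paragraph{Remark.}
By contrast, deciding whether two lattices are isometric is not NP-hard unless
the polynomial hierarchy collapses \cite{HR}.

\section{The existence of clean sublattices in any dimension}

Let $n\ge2$. A nonzero $v\in\La$ is {\em relevant} if the hyperplane
$z\cdot v=|v|^2/2$ meets the Voronoi cell of $\La$ in a facet $F_v$. A
multiplier $\sigma$ is clean if and only if $\sigma^{-1}\La$ misses every
$F_v$. Let $v^*$ be the shortest positive multiple of $v$ in $\La^*$. We call
$v$ {\em even} or {\em odd} according to the parity of the integer
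$v^*\cdot v$. Thus $v$ is even just when its hyperplane contains points of
$\La$. All relevant vectors of $\ZZ^n$ are odd. All those of an even
unimodular lattice, or of an irreducible root lattice other than $A_1$, are
even.

We first recall how a lattice $K=K_0$ is cut into layers. Let $K_i$ be the
sublattice of $K_{i-1}$ orthogonal to a minimal vector of $K_{i-1}^*$, and let
$1/r_i$ be the norm of that vector. Then $K_{i-1}$ consists of translates of
$K_i$ lying in parallel hyperplanes $\sqrt{r_i}$ apart, and
\begin{equation}\label{Eq1}
\det K_{i-1}=r_i\det K_i,\qquad 4\mu(K_{i-1})^2\le r_i+4\mu(K_i)^2,\qquad
r_{i+1}\le\tfrac43r_i .
\end{equation}
The last inequality holds because a minimal vector of $K_i^*$ lifts to a
vector of $K_{i-1}^*$ of norm at most $1/r_{i+1}+1/(4r_i)$.

The following notation is used for the rest of the paper. Let $v$ be an even
relevant vector, let $\sigma$ be a multiplier of norm $c$, and put
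$$w=\sigma v,\qquad B=\{x:\ x\cdot w=|w|^2/2\},\qquad K=\La\cap w^\perp .$$
Then $\La\cap B$ is a translate of $K$, and $K^*$ is the projection of $\La^*$
onto $w^\perp$. Let the minimal vector $u$ of $K^*$ that defines $K_1$ be the
projection of $\la'\in\La^*$. Put $\la=\sigma^T\la'\in\La^*$, and let
$\bar\la$ be the projection of $\la$ onto $v^\perp$. Since
$\sigma^T=c\sigma^{-1}$, we have
\begin{equation}\label{Eq2}
\bar\la=\sigma^Tu,\qquad |\bar\la|^2=c/r_1 .
\end{equation}
By the {\em layers} we mean the sets
$$\{z:\ z\cdot v=|v|^2/2,\ \ z\cdot\la=j\},\qquad j\in\ZZ .$$
Each contains a translate of $\sigma^{-1}K_1$ made up of points of
$\sigma^{-1}\La$. The family of layers depends only on $\pm\bar\la$. Finally,
let $\Pi_v$ be the plane spanned by $v$ and $\la$.

\begin{lemma}\label{le1}
Fix an even relevant vector $v$. As $\sigma$ runs through the clean
multipliers, $\bar\la$, $\Pi_v$ and $\sigma\Pi_v$ take only finitely many
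values. Any given line contains $\sigma v$ for only finitely many clean
$\sigma$.
\end{lemma}

\paragraph{Proof.}
The facet $F_v$ contains an $(n-1)$-dimensional ball, of radius $\delta$ say.
If $\sigma$ is clean then $\mu(K)\ge\delta\sqrt c$, and by (\ref{Eq1}) the
ratio $r_1/c$ is bounded away from $0$. So $\bar\la$ is a bounded vector in
the projection of $\La^*$, and there are finitely many choices for $\bar\la$
and $\Pi_v$.

Let $w_0$ be a primitive vector of $\La^*$ parallel to $w$. The plane
$\sigma\Pi_v$ is spanned by $w$ and $u$, so
\begin{equation}\label{Eq3}
\det(\La^*\cap\sigma\Pi_v)=|w_0|^2/r_1 .
\end{equation}
If $e$ is a positive integer with $e\La\subseteq\La^*$, then
$|w_0|^2\le e^2c|v|^2$. Hence (\ref{Eq3}) is bounded above, and $\La^*$ has
only finitely many two-dimensional sublattices of bounded determinant. Their
determinants are also bounded away from $0$, and therefore so is $|w_0|^2/c$.
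Thus the line through $w$ bounds $c$, and there are finitely many multipliers
of each norm.~~~$\bsq$

\begin{theorem}\label{th2}
A sublattice of even index is never clean. If all relevant vectors of $\La$
are odd, every similar sublattice of odd index is clean. Otherwise only
$O(X/\sqrt{\log X})$ integers $c\le X$ are norms of clean multipliers.
\end{theorem}

\paragraph{Proof.}
If $x$ is shortest in a class of order $2$ in $\La/\La'$, so is $-x$. If the
index is odd, then $v^*\cdot z$ has odd denominator for all
$z\in\sigma^{-1}\La$. On $F_v$ we have $v^*\cdot z=v^*\cdot v/2$, so
$\sigma^{-1}\La$ misses $F_v$ whenever $v$ is odd. If some $v$ is even,
Lemma~\ref{le1} shows that $c|v|^2=|\sigma v|^2$ is represented by one of
finitely many positive definite rational binary forms. By Bernays' theorem
\cite{Ber} each of these takes $O(X/\sqrt{\log X})$ values up to
$X$.~~~$\bsq$

\medskip
The bound is attained by $D_4$ (Theorem~\ref{th6}). When the even facets are
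plentiful, the multipliers themselves can be described.

\begin{theorem}\label{th3}
Suppose the even relevant vectors span $\RR^n$ and cannot be divided into two
nonempty mutually orthogonal sets. Then, with finitely many exceptions, the
clean multipliers lie in finitely many families
$$\{\tau(a+bJ):\ a,b\in\QQ\},$$
where $\tau$ is a multiplier and $J$ is a skew-symmetric map of $\QQ\La$ whose
square is a negative scalar. In particular there are $O(X)$ clean similar
sublattices of norm at most $X$, and only finitely many in all if $n$ is odd.
\end{theorem}

\paragraph{Proof.}
Let the {\em type} of a clean multiplier record, for each even relevant $v$,
the vector $\bar\la$, the plane $\sigma\Pi_v$, and the orientation of the map
$\Pi_v\to\sigma\Pi_v$. By Lemma~\ref{le1} there are finitely many types. Let
$\tau$ and $\sigma$ belong to the same infinite type. The similarity
$\phi=\tau^{-1}\sigma$ acts on each $\Pi_v$ as a multiple of a rotation, so
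each $\Pi_v$ lies in an eigenspace of $\phi+\phi^T$. Distinct eigenspaces are
orthogonal, so the hypothesis forces $\phi+\phi^T$ to be a scalar $2a$. Then
$\phi=a+J_\sigma$, where $J_\sigma$ is skew-symmetric and
$J_\sigma^2=a^2-\phi^T\phi$ is a scalar.

By the last part of Lemma~\ref{le1}, some $J=J_\sigma$ is nonzero. If $J'$ is
another nonzero one, then $J'J^{-1}$ is a similarity acting as a scalar on
each $\Pi_v$. The real eigenspaces of a similarity are orthogonal, so as
before $J'J^{-1}$ is a scalar, necessarily rational. Thus the whole type lies
in one family, and
\begin{equation}\label{Eq4}
\Pi_v\ \mbox{is spanned by $v$ and $Jv$, for every even relevant $v$.}
\end{equation}
The integral maps in a family form a lattice of rank $2$, on which the norm is
a positive definite form. This gives the estimate $O(X)$. If $n$ is odd there
is no $J$.~~~$\bsq$

\medskip
For most of the familiar lattices these families do not occur.

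\begin{theorem}\label{th4}
Each of the following has only finitely many clean similar sublattices: $A_n$
$(n\ge3)$, $D_n$ $(n\ge5)$, $E_6$, $E_7$, the Coxeter--Todd lattice $K_{12}$,
the Barnes--Wall lattice $BW_{16}$, and every even unimodular lattice,
including $E_8$ and the Leech lattice.
\end{theorem}

\paragraph{Proof.}
Suppose some type is infinite. Let $v$ be a minimal vector, of norm $m$. In
each case $v^*=v$ and $m$ is even. Within the type, the layers and the lattice
$K_1=\La\cap(\sigma\Pi_v)^\perp$ are fixed while $c\to\infty$. So the points
of $\sigma^{-1}\La$ become arbitrarily dense in each layer, and
\begin{equation}\label{Eq5}
\mbox{no layer meets $F_v$ in a set of dimension $n-2$.}
\end{equation}
A triangle whose sides have norm at least $m$ has circumradius at least
$\sqrt{m/3}$. Hence $F_v$ contains the $(n-1)$-dimensional ball of radius
$\sqrt{m/12}$ about $v/2$. The layers are $1/|\bar\la|$ apart. By (\ref{Eq5}),
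$\la\cdot v$ is odd, so that $v/2$ is midway between two layers, and
$|\bar\la|^2\le3/m$. After changing the sign of $\la$ and adding a multiple of
$v$, we have
$$0<\la\cdot v\le m/2,\qquad |\la|^2\le\bigl(3+(\la\cdot v)^2\bigr)/m .$$
If $\La$ is unimodular and $m\ge4$, this gives the contradiction
$|\la|^2<m$. For $K_{12}$ and $BW_{16}$ it gives $|\la|^2\le1$, whereas their
duals have minimal norms $4/3$ and $2$.

In the remaining cases $m=2$, $\la\cdot v=1$ and $|\la|^2\le2$. If $\la$ is a
root, the lattice points nearest to $(v+\la)/3$ are exactly $0$, $v$ and
$\la$. A neighborhood of this point in the layer $z\cdot\la=1$ then lies in
$F_v$, contrary to (\ref{Eq5}). This finishes the unimodular case.

So $\La$ is a root lattice and $\la$ is not a root. Then $\la\cdot\rho\le1$
for all roots $\rho$, whence $\la\in F_v$. If $|\la|^2>1$, the layer
$z\cdot\la=1$ crosses the open segment from $v/2$ to $\la$, again contrary to
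(\ref{Eq5}). Thus $|\la|^2\le1$. This is impossible for $E_6$ and $E_7$, whose
duals have minimal norms $4/3$ and $3/2$. The lattice $A_3$ is covered by
Theorem~\ref{th3}.

For $D_n$ $(n\ge5)$ and $A_n$ $(n\ge4)$ the nonzero dual vectors of norm at
most $1$ are $\pm e_i$, where the $e_i$ are the coordinate vectors (projected
onto the span of the lattice, for $A_n$). So for $v=e_i-e_j$ the plane $\Pi_v$
is spanned by $e_i$ and $e_j$. The planes for $e_1-e_2$ and $e_1-e_3$ then
meet in a line. By (\ref{Eq4}) this line is invariant under $J$, which is
absurd.~~~$\bsq$

\section{The clean sublattices of $D_4$ and $E_8$}

Both lattices are scaled to have minimal norm $2$. For $D_4$ we take
$\La=(1+i)\sH$ and $\La^*=\sH$, where $\sH$ is the Hurwitz ring.

\begin{theorem}\label{th5}
The proper clean similar sublattices of $E_8$ are the lattices
$(3+2\omega)E_8$, where $\omega$ is an automorphism with
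$\omega^2+\omega+1=0$. There are $4480$ of them, each of norm $7$.
\end{theorem}

\begin{theorem}\label{th6}
The clean similar sublattices of $\La=D_4$ are the lattices $\gamma\La$ and
$\La\gamma$, where either
\begin{itemize}
\item[(i)] $\gamma=2\pm i\pm j\pm k$, or
\item[(ii)] $\gamma=a+bi$, $a+bj$ or $a+bk$, for coprime integers $a,b$ with
$a+b$ odd.
\end{itemize}
There is one of norm $c$ if and only if $c$ is $7$ or a product of primes
$\equiv1\pmod4$.
\end{theorem}

We begin with the examples of norm $7$.

\begin{lemma}\label{le2}
Let $\La$ be $D_4$, $E_6$ or $E_8$, and let $\omega$ be an automorphism with
$\omega^2+\omega+1=0$. Then $\sigma=3+2\omega$ is a clean multiplier of norm
$7$.
\end{lemma}

\paragraph{Proof.}
The numbers of vectors of norm at most $4$ are
$$1+24+24=7^2,\qquad 1+72+270=7^3,\qquad 1+240+2160=7^4,$$
in each case the index of $\sigma\La$. So it is enough to show that no two of
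these vectors are congruent. If $x,x'$ were, then $|x-x'|^2\le16$, so
$x-x'=\sigma v$ for a root $v$. By the parallelogram law $x$ and $x'$ have
norm $4$ and $x+x'$ is a root orthogonal to $\sigma v$. This root is congruent
to $v$ modulo $2\La$, and so equals $\pm v$. But
$\sigma v\cdot v=4$.~~~$\bsq$

\medskip
From now on $\La$ is $D_4$ or $E_8$, and $\sigma$ is a clean multiplier of
norm $c>1$. Then $c$ is odd. We use the notation of Section 3 for a root $v$,
and put
$$D=2|\bar\la|^2=2|\la|^2-(\la\cdot v)^2 .$$
This is an integer with the same parity as $\la\cdot v$. Write $w=gw_0$, with
$g>0$ and $w_0$ primitive in $\La^*$. Norms in $\La^*$ are integers, so $g$ is
odd. We have
$$r_1=\frac{2c}{D},\qquad \det K=\frac{2c\det\La}{g^2},\qquad
\det K_1=\frac{D\det\La}{g^2}.$$
Let $T$ be the least value of $|2x-w|^2=4|x|^2-2c$ for $x\in\La\cap B$. Then
\begin{equation}\label{Eq6}
T\le r_1+4\mu(K_1)^2,\qquad\mbox{and}\qquad
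T\le4\mu(K_1)^2\ \mbox{ if $D$ is even},
\end{equation}
since for even $D$ a layer passes through $v/2$.

\begin{lemma}\label{le3}
We have $T\ge(2c+16)/3$. Also, if $D=3$ then $c=7$.
\end{lemma}

\paragraph{Proof.}
Let $x\in\La\cap B$, so that $x\cdot w=c$. As $\sigma$ is clean, $x$ is
outside the Voronoi cell of $\La'$. So $x\cdot w'\ge c+1$ for some minimal
vector $w'\ne w$ of $\La'$. Since $|w+w'|^2\le6c$, we get
$6c|x|^2\ge(2c+1)^2$, and so $3|x|^2>2c+2$. Both sides are even, whence
\begin{equation}\label{Eq7}
3|x|^2\ge2c+4 .
\end{equation}
This is the first assertion.

Let $D=3$, so that $g=1$. We claim that $\mu(K_1)^2=4/3$. For $E_8$ this holds
because $K_1\cong E_6$. For $D_4$, (\ref{Eq3}) shows that
$\La^*\cap\sigma\Pi_v$ is an integral binary lattice of determinant $3$. It
represents $2c\equiv2\pmod4$, so it is $A_2$. Then $K_1$, the orthogonal
complement of $A_2$ in $D_4$, is $\sqrt2A_2$, as required.

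We may take $\la\cdot v=1$, and then $\la$ is a root. Put $w'=\sigma\la$. The
point of the layer $z\cdot\la=1$ nearest the origin is $(v+\la)/3$. Hence
there is an $x\in\La$ with $x\cdot w=x\cdot w'=c$ and $|x|^2\le2c/3+4/3$. By
(\ref{Eq7}) equality holds, so $c\equiv1\pmod 3$. Some third minimal vector
$w''$ of $\La'$ has $x\cdot w''\ge c+1$, and $|w+w'+w''|^2\le12c$. Therefore
$(3c+1)^2\le4c(2c+4)$, so $c<10$ and $c=7$.~~~$\bsq$

\medskip
Since $T\equiv-2c\pmod8$, the lemma gives the following bounds.
\begin{equation}\label{Eq8}
\begin{array}{c|cccccccc}
c&3&5&9&11&13&15&21&23\\ \hline
T\ge&10&14&14&18&14&18&22&26
\end{array}
\end{equation}
For an estimate in the other direction we use the Hermite constants, given by
$\gamma_j^j=4/3,\,2,\,4,\,8$ for $j=2,3,4,5$. Recall that even lattices of
ranks $1,2,3,4,5$ have determinants at least $2,3,4,4,4$. The determinant is
even in odd rank, is $\equiv0,3\pmod4$ in rank $2$, and is
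$\equiv0,1\pmod 4$ in rank $4$.

\begin{lemma}\label{le4}
An even lattice of rank $j\le4$ and determinant $\Delta$ has $4\mu^2$ at most
$$\Delta,\qquad \frac\Delta2+2,\qquad \frac\Delta3+\frac72,\qquad
\frac\Delta4+\frac{29}6\qquad\mbox{for $j=1,2,3,4$ respectively.}$$
\end{lemma}

\paragraph{Proof.}
The case $j=1$ is clear. Let $d$ be the least determinant of a sublattice of
rank $j-1$, so that $d\ge j$ and $d^j\le\gamma_j^j\Delta^{j-1}$. By
(\ref{Eq1}) and induction it suffices that
$$\frac\Delta d+\frac d{j-1}\le\frac\Delta j+\frac j{j-1}.$$
This holds if $d=j$ or $jd\le(j-1)\Delta$. Otherwise
$j<d<\gamma_j^j(j/(j-1))^{j-1}$, which leaves $(j,d)=(3,4)$, $(4,6)$ or
$(4,8)$. Then $\Delta$ is at most $4$, $5$ or $10$ respectively, and each case
contradicts $d^j\le\gamma_j^j\Delta^{j-1}$.~~~$\bsq$

\paragraph{Proof of Theorem \ref{th5}.}
Suppose first that $c\ne7$. Let $W_i=\La\cap K_i^\perp$. This is an even
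lattice of rank $i+1$, with the same determinant $\Delta_i$ as $K_i$.

If $\Delta_1=3$ then $K_1\cong E_6$ and $D=3g^2$. Lemma~\ref{le3} gives
$g\ge3$, so $T\le2c/27+16/3$. If $\Delta_1=4$ then $K_1\cong D_6$ and $D$ is
even, so $T\le6$. Both bounds contradict Lemma~\ref{le3}. Hence
$\Delta_1\ge7$.

We claim that $\Delta_0\ge\Delta_1\ge\Delta_2\ge\Delta_3$. Since
$\Delta_1\ge7$, there are no roots in $W_0$ and at most one pair in $W_1$. So
for $i=0,1$ the span of $W_i$ contains a unit vector $e$ orthogonal to all
roots of $W_i$. As $\mu(E_8)=1$, some root $\rho$ has $\rho\cdot e\ge1$. Its
projection is a nonzero vector of $K_i^*$ of norm at most $1$, and so
$\Delta_{i+1}\le\Delta_i$. Finally
$\Delta_3^5\le8\Delta_2^4<(\Delta_2+1)^5$, because $\Delta_2\ge4$.

Now apply (\ref{Eq1}), Lemma~\ref{le4} for $K_3$, and the inequality
$a/b+b/4\le a/4+1$, valid for $4\le b\le a$. We obtain
$$T\le\frac{\Delta_0}{\Delta_1}+\frac{\Delta_1}{\Delta_2}
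+\frac{\Delta_2}{\Delta_3}+\frac{\Delta_3}4+\frac{29}6
\le\frac{\Delta_0}{\Delta_1}+\frac{\Delta_1}4+\frac{41}6
\le\frac c2+\frac{47}6 .$$
This contradicts Lemma~\ref{le3} for $c\ge17$, and contradicts (\ref{Eq8}) for
$c=3,5,9,11,15$. If $c=13$ then $\Delta_0=26$ and $7\le\Delta_1\le24$, and the
middle bound is at most $26/24+6+41/6<14$, again contradicting (\ref{Eq8}).

So $c=7$. The map $\sigma$ preserves the quadratic form $|x|^2/2$ on
$\La/2\La$, and ${\rm Aut}(E_8)$ maps onto the orthogonal group of this form.
Without changing $\La'$ we may therefore assume that $\sigma\equiv1\pmod2$.
For a root $v$, the vector $(\sigma v+v)/2$ is then in $\La$, and has norm
$4+\sigma v\cdot v/2$. Thus $\sigma v\cdot v$ is a multiple of $4$, of size at
most $\sqrt{28}$. If it were $0$, this vector would lie in $B$ and violate
(\ref{Eq7}). Hence $\sigma v\cdot v=\pm4$ for every root $v$.

Put $S=(\sigma+\sigma^T)/2$. The roots form a spherical $4$-design, so
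averaging $(Sv\cdot v)^2=16$ over them gives
$$(\tr S)^2+2\tr S^2=320 .$$
Since $\tr S^2\le\tr\sigma^T\sigma=56$, we have $|\tr S|>14$. Summing over
eight orthogonal roots shows that $2\tr S$ is a sum of eight terms $\pm4$.
Hence $\tr S=\pm16$ and $\tr S^2=32$. This is the case of equality in
$(\tr S)^2\le8\tr S^2$, so $S=\pm2$, and we may choose the sign of $\sigma$ so
that $S=2$. Then $\sigma^2-4\sigma+7=0$, and $\omega=(\sigma-3)/2$ is an
automorphism with $\omega^2+\omega+1=0$.

The converse is Lemma~\ref{le2}. Only the automorphisms $\pm1$ are trivial
modulo $2$, so $\La'$ determines $\omega$. These $\omega$ form a single
conjugacy class, of size $696729600/155520=4480$ \cite{Car}.~~~$\bsq$

\paragraph{Proof of Theorem \ref{th6}.}
By \cite{BM}, every similar sublattice of $\sH$, and hence of $\La$, is its
image under a map $x\mapsto\alpha x\beta$ with $\alpha,\beta\in\sH$. We take
$\sigma$ in this form, so that $c=|\alpha|^2|\beta|^2$.

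If $c=7$ then $\alpha$ or $\beta$ is a unit. The $192$ elements of norm $7$
generate eight right ideals and eight left ideals. The eight quaternions in
(i) generate different ideals, since their differences have norms $4$, $8$ or
$12$. Each has the form $3+2\omega$, and so is clean by Lemma~\ref{le2}.

Now let $c\ne7$. We show that $D=1$ for every root $v$. Here $K$ has rank $3$,
$r_2r_3=4D/g^2$, and $r_3=\det K_2$ is an even integer. By (\ref{Eq1}) and
Lemma~\ref{le4},
\begin{equation}\label{Eq9}
4\mu(K_1)^2\le r_2+r_3\le\frac{56c}{9D},\qquad 4\mu(K_1)^2\le2D+2,\qquad
T\le\frac{74c}{9D}.
\end{equation}
The last bound and Lemma~\ref{le3} give $D\le12$. The projection of $\La^*$
onto $v^\perp$ is a cubic lattice of minimal norm $1/2$, in which
$\sigma^TK^*$ has odd index. So $D$ is a sum of three squares, not all even
because $u$ is primitive. This excludes $D=4,7,8,12$, and Lemma~\ref{le3}
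excludes $D=3$. In each of the following cases the bound obtained for $T$
contradicts Lemma~\ref{le3} or (\ref{Eq8}).

If $D=2$ then $T\le6$, and if $D=10$ then $T\le28c/45$. If $D=6$ we use
$T\le28c/27$ for $c\le13$, and $T\le14$ for $c\ge15$.

For $D=5,9,11$ we have
\begin{equation}\label{Eq10}
r_2+r_3\le D+4\qquad\mbox{or}\qquad c\ge3D^2/4 .
\end{equation}
Indeed, if $r_2,r_3\ge4$ then $r_2+r_3\le4+r_2r_3/4$. If $r_2<4\le r_3$ then
$r_3=4$ by (\ref{Eq1}). If $r_3=2$, then either $g>1$ and the first
alternative holds, or else $2D=r_2\le8c/(3D)$.

For $D=9,11$ we use $T\le74c/81$ when $c\le21$. When $c\ge23$, (\ref{Eq10})
gives either $T\le2c/9+15$, or $c>60$ and $T\le2c/9+24$.

For $D=5$ we have $g=1$ and $20=r_2r_3\le\frac{64}{27}r_1^2$, so $c\ge9$. Also
$T\le2c/5+12$, so $c\le25$. By (\ref{Eq3}), $2c$ is primitively represented by
an integral binary lattice of determinant $5$, so $-5$ is a square modulo $c$.
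This leaves $c=9,15,21,23$. For $c=9,15$ we have $T\le2c/5+9$ by (\ref{Eq10}),
and for $c=21,23$ the bound $T\le2c/5+12$ suffices.

Thus $D=1$ and $g=1$. By (\ref{Eq3}), $w$ is a primitive vector in the lattice
spanned by two orthogonal units of $\sH$. So for each root $v$,
$$w=\alpha v\beta=(r+si_v)\varepsilon=\varepsilon(r+sj_v),$$
where $\varepsilon$ is a unit, $r$ and $s$ are coprime integers, and
$i_v,j_v\in\{\pm i,\pm j,\pm k\}$. The left divisors of given norm of a
primitive Hurwitz quaternion are unique up to right multiplication by units
\cite[Chap.~5]{CS}. Factoring $r+si_v$ in $\ZZ[i_v]$, we find that
$\alpha\sH=\gamma_v\sH$ for a primitive $\gamma_v\in\ZZ[i_v]$.

If $\alpha$ is not a unit, then $\pm i_v$ does not depend on $v$. For if
$i_v\ne\pm i_{v'}$, the unit $\bar\gamma_{v'}\gamma_v/|\alpha|^2$ would have
four nonzero coordinates with odd denominators, and $\sH$ has no such unit.
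Likewise $\pm j_v$ is constant if $\beta$ is not a unit. Since $i_vw=wj_v$, if
neither were a unit then all $24$ vectors $w$ would lie in two planes. But a
plane contains at most six of them. So $\alpha$ or $\beta$ is a unit, and
$\La'$ is as in (ii).

Conversely (cf.\ \cite{DSV}), let $\La'=(a+bi)\La$ be as in (ii); the other
cases are symmetrical. Suppose $x\in\La$ lies on the facet belonging to
$w=(a+bi)v$. Then $a(x\cdot v)+b(x\cdot iv)=a^2+b^2$, so $x\cdot v=a-tb$ and
$x\cdot iv=b+ta$ for some integer $t$. Since $v+iv\in2\La^*$, the sum of these
is even, and so $t$ is odd. The projection of $x$ onto the plane of $v$ and
$iv$ is $(w+t\,iw)/2$, of norm $(1+t^2)c/2\ge c$. But
$|x|^2\le\mu(\La')^2=c$. Hence $x$ has the odd norm $c$, which is
impossible.~~~$\bsq$

\paragraph{Remarks.}
Theorem~\ref{th5} shows that a quantizer based on $E_8$ and a similar
sublattice must break ties unless the index is $1$ or $2401$. We have found
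the finite list of Theorem~\ref{th4} only for $E_8$, although
Lemma~\ref{le2} shows that $E_6$ also has proper examples. Does the Leech
lattice have any?

\end{document}
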